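\documentclass{amsart}

\usepackage{amssymb,amsthm,bm,mathrsfs,hyperref}

\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cZ}{\mathscr{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A Kruskal--Katona theorem for subspaces]{A Kruskal--Katona theorem for cross-intersecting families of subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given the size of a family of $\ell$-dimensional subspaces of $\mathbb{F}_q^n$, how many $k$-dimensional subspaces can meet all of its members nontrivially?
Put $m=\max\{k,\ell\}$.
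We show that if $n>k+\ell+\sqrt{m}+2$, then for every size and every $q$ the maximum is attained by an initial segment of a lexicographic order, as in Hilton's form of the Kruskal--Katona theorem.
This is false when $k,\ell\geqslant 2$ and $k+\ell\leqslant n<k+\ell+\sqrt{m}-2$.
If in addition $n>2m+2$, we determine all possible pairs of sizes of cross $t$-intersecting families, for every $t$.
The pairs of families whose sizes cannot be improved are also classified.
\end{abstract}

\maketitle

\section{Introduction}

Fix a vector space $V$ of dimension $n$ over $\mathbb{F}_q$, and write $\Omega_k$ for the set of its $k$-dimensional subspaces.
Let $1\leqslant t\leqslant k,\ell$ and $n>k+\ell-t$.
A pair $(\cF,\cG)$ with $\cF\subseteq\Omega_k$ and $\cG\subseteq\Omega_\ell$ is \emph{cross $t$-intersecting} (\emph{cross-intersecting} if $t=1$) when $\dim(x\cap y)\geqslant t$ for all $x\in\cF$ and $y\in\cG$.
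It is \emph{optimal} if no cross $t$-intersecting pair has both families at least as large and one of them larger.
We write $\cT_k(\cG)$ for the largest $\cF\subseteq\Omega_k$ such that $(\cF,\cG)$ is cross $t$-intersecting, and define $\cT_\ell(\cF)$ in the same way.

Fix a complete flag $0=E_0\subset E_1\subset\dots\subset E_n=V$.
The \emph{jump set} of a subspace $x$ is
\begin{equation*}
	J(x)=\{\,j : x\cap E_j\ne x\cap E_{j-1}\,\}\subseteq[n]=\{1,\dots,n\}.
\end{equation*}
Order the $k$-subsets of $[n]$ lexicographically, so that $A<A'$ if the least element of their symmetric difference lies in $A$.
Order $\Omega_k$ according to jump sets, breaking ties arbitrarily, and let $\cL_k(N)$ consist of its first $N$ members.
For instance,\footnote{We write $\gauss{a}{b}$ for the number of $b$-dimensional subspaces of $\mathbb{F}_q^a$.} the first $\gauss{n-t}{k-t}$ members are those containing $E_t$.
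Our main result is the following:

\begin{thm}\label{main}
Put $m=\max\{k,\ell\}$.
Suppose that $n>k+\ell+\sqrt{m}+2$ and, if $t\geqslant 2$, that $n>2m+2$.
Let $(\cF,\cG)$ be cross $t$-intersecting.
\begin{enumerate}
\item[(i)] If $t=1$, then $\cL_k(|\cF|)$ and $\cL_\ell(|\cG|)$ are cross-intersecting.
\item[(ii)] For every $t$, we have $|\cF|\leqslant\gauss{n-t}{k-t}$ or $|\cG|\leqslant\gauss{n-t}{\ell-t}$.
If the second inequality holds, then
\begin{equation*}
	|\cF|\leqslant \bigl|\cT_k(\cL_\ell(|\cG|))\bigr|,
\end{equation*}
and symmetrically if the first holds.
\item[(iii)] If $(\cF,\cG)$ is optimal then, after possibly exchanging the roles of the two families, there is $g\in GL(V)$ such that $g\cG=\cL_\ell(|\cG|)$ and $g\cF=\cT_k(g\cG)$.
\end{enumerate}
\end{thm}

\noindent
Thus all possible values of $(|\cF|,|\cG|)$ are determined, and the bound is explicit.
For $A=\{j_1<\dots<j_k\}$ put $\|A\|=\sum_i(j_i-i)$.
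If $B$ is the jump set of the $N$th member of $\Omega_\ell$, then
\begin{equation}\label{formula}
	\bigl|\cT_k(\cL_\ell(N))\bigr|=\sum_A q^{\|A\|},
\end{equation}
where $A$ runs over the $k$-subsets of $[n]$ with $|A\cap B'|\geqslant t$ for all $\ell$-subsets $B'\leqslant B$.
For sets, the analogue of (i) holds whenever $n\geqslant k+\ell$.
For subspaces the square root is needed, and the range in (i) is best possible up to an additive constant:

\begin{prop}\label{sharp}
If $t=1$, $k,\ell\geqslant 2$ and $k+\ell\leqslant n<k+\ell+\sqrt{m}-2$, then Theorem \ref{main}(i) fails for some cross-intersecting pair.
\end{prop}

\noindent
For the most natural sizes, however, the square root can be dispensed with:

\begin{thm}\label{first order}
Suppose that $n\geqslant k+\ell+4$ and $n\geqslant 2\ell+3$, and let $t\leqslant j\leqslant\ell$.
If $(\cF,\cG)$ is cross $t$-intersecting and $|\cG|\geqslant\gauss{n-j}{\ell-j}$, then $|\cF|$ is at most the number of $x\in\Omega_k$ with $\dim(x\cap E_j)\geqslant t$.
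\end{thm}

Theorem \ref{main}(i) is a $q$-analogue of Hilton's lemma \cite{Hilton} (cf.~\cite{FT}), which is equivalent to the Kruskal--Katona theorem \cite{Katona,Kruskal}.
That theorem underlies the product bounds of Pyber \cite{Pyber} and of Matsumoto and Tokushige \cite{MT}.
A subspace has many complements, so for vector spaces the problem of shadows and the problem of cross-intersecting pairs are no longer equivalent.
For shadows, Chowdhury and Patk\'{o}s \cite{CP} proved an analogue of Lov\'{a}sz's weaker form of the theorem, while the exact problem behaves irregularly even in small dimensions \cite{BB,HH}.
Suda and Tanaka \cite{ST} observed that this weaker form does not suffice for the $q$-analogue of the product bound.
They proved that bound by semidefinite programming instead, and raised the case $t\geqslant 2$.
Theorem \ref{main} shows that an exact Kruskal--Katona theorem does exist in the cross-intersecting form, and for every $t$.

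Earlier work on subspaces concerns the largest product \cite{CLLW,LLW,ST,Tokushige}, the largest sum \cite{WZ}, and the structure of large families \cite{IK,ZLW}.
Closest to our question is the paper of Wang, Xu and Zhang \cite{WXZ}.
They studied the smallest neighbourhood of a set of given size in the $q$-Kneser graph, and obtained a bound that implies the $q$-analogues of the Erd\H{o}s--Ko--Rado and Hilton--Milner theorems.
The case $k=\ell$, $t=1$ of Theorem \ref{main} gives this minimum exactly for every size when $n>2k+\sqrt{k}+2$.

The proof uses a shifting operation on families of subspaces.
It is modelled on the classical one \cite{EKR,Frankl}, and was suggested by the degenerations of subspaces of the exterior algebra in \cite{SW,Woodroofe}.
Shifting turns our question into a weighted problem for monotone sequences, which we solve by induction.
For the classification, we then show that each shift can be undone by a linear map.

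\section{A weighted problem for sequences}

Throughout, we put $\delta=n-k-\ell+t-1$ and $\gamma_h=\prod_{i=1}^h(1-q^{-i})^{-1}$.
A \emph{system} consists of integers $K,L\geqslant 0$ and $r,s\geqslant 1$, together with real functions $\varphi,\psi$ on the nonnegative integers such that $1\leqslant\varphi\leqslant\gamma_{r-1}$ and $1\leqslant\psi\leqslant\gamma_{s-1}$.
Put $X=L+\delta+1$ and $Y=K+\delta+1$.
We consider the following sets of integer sequences, with weights $u$ and $v$:
\begin{align*}
	P&=\{\lambda: 0\leqslant\lambda_0\leqslant\dots\leqslant\lambda_K\leqslant X\}, & u(\lambda)&=\varphi(\lambda_0)\,q^{r\lambda_0+\lambda_1+\dots+\lambda_K},\\
	Q&=\{\mu: 0\leqslant\mu_0\leqslant\dots\leqslant\mu_L\leqslant Y\}, & v(\mu)&=\psi(\mu_0)\,q^{s\mu_0+\mu_1+\dots+\mu_L}.
\end{align*}
Both sets are ordered lexicographically, and the weights are extended additively to subsets.
For $0\leqslant\alpha\leqslant K$ and $0\leqslant\beta\leqslant L$, let
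\begin{equation*}
	P_{\alpha,\beta}=\{\lambda\in P:\lambda_\alpha\leqslant\beta\},\qquad Q_{\alpha,\beta}=\{\mu\in Q:\mu_\beta\leqslant\alpha\}.
\end{equation*}
We say that $\lambda$ and $\mu$ are \emph{linked} if $\lambda\in P_{\alpha,\beta}$ and $\mu\in Q_{\alpha,\beta}$ for some $(\alpha,\beta)$.
A pair $(\cA,\cB)$ with $\cA\subseteq P$ and $\cB\subseteq Q$ is \emph{linked} if every $\lambda\in\cA$ is linked to every $\mu\in\cB$.
Optimal linked pairs are defined as before, with $u(\cA)$ and $v(\cB)$ in place of the sizes.

The \emph{initial system} is given by
\begin{equation*}
	K=k-t,\quad L=\ell-t,\quad r=s=t,\quad \varphi(i)=\psi(i)=q^{-(t-1)i}\gauss{i+t-1}{t-1},
\end{equation*}
so that $X=n-k$ and $Y=n-\ell$.
For $x\in\Omega_k$ with $J(x)=\{j_1<\dots<j_k\}$, define $\lambda(x)\in P$ by $\lambda(x)_\alpha=j_{t+\alpha}-t-\alpha$.
Define $\mu(y)\in Q$ for $y\in\Omega_\ell$ in the same way.
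By counting reduced echelon forms, exactly $q^{\|A\|}$ subspaces have jump set $A$.
Summing over $j_1,\dots,j_{t-1}$, we find that each $\lambda\in P$ arises from exactly $u(\lambda)$ members of $\Omega_k$.
Likewise, each $\mu\in Q$ arises from $v(\mu)$ members of $\Omega_\ell$.

Notice that $\lambda(x)_\alpha\leqslant\beta$ if and only if $\dim(x\cap E_{t+\alpha+\beta})\geqslant t+\alpha$.
Hence $\lambda(x)$ and $\mu(y)$ are linked if and only if
\begin{equation}\label{link}
	\dim(x\cap E_j)+\dim(y\cap E_j)\geqslant j+t\quad\text{for some } j.
\end{equation}
(Given \eqref{link}, take $t+\alpha$ and $t+\beta$ to be the two dimensions.)
Since \eqref{link} implies $\dim(x\cap y)\geqslant t$, every linked pair $(\cA,\cB)$ gives a cross $t$-intersecting pair
\begin{equation}\label{lift}
	\bigl(\{x\in\Omega_k:\lambda(x)\in\cA\},\ \{y\in\Omega_\ell:\mu(y)\in\cB\}\bigr)
\end{equation}
with sizes $u(\cA)$ and $v(\cB)$.
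We call \eqref{lift} \emph{standard} if $(\cA,\cB)$ is optimal.
The next three theorems will be proved in Sections \ref{sec: shifting}, \ref{sec: weighted} and \ref{sec: rigidity}, respectively.

\begin{thm}\label{reduction}
Every cross $t$-intersecting pair can be transformed by finitely many shifts, none of which decreases either size, into a pair contained in \eqref{lift} for some linked pair $(\cA,\cB)$.
\end{thm}

\begin{thm}\label{weighted}
Under the hypotheses of Theorem \ref{main}, let $(\cA,\cB)$ be an optimal linked pair in the initial system.
Then $\cA$ and $\cB$ are initial segments of $P$ and $Q$, and we have $\cA\subseteq P_{0,0}$ or $\cB\subseteq Q_{0,0}$.
\end{thm}

\begin{thm}\label{rigidity}
Under the hypotheses of Theorem \ref{main}, every optimal cross $t$-intersecting pair is the image of a standard pair under an element of $GL(V)$.
\end{thm}

Call a family \emph{lexicographic} if its members are exactly the subspaces whose jump sets lie in some initial segment.
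If $t=1$, then $\mu(y)$ and $J(y)$ determine each other, and their orders agree.
For general $t$, the same is true when $\mu(y)_0=0$, that is, when $E_t\subseteq y$.
Theorem \ref{weighted} therefore gives the following description of a standard pair:
\begin{itemize}
\item one of its families is lexicographic and consists of subspaces containing $E_t$;
\item if $t=1$, then both of its families are lexicographic.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{reduction}, there is a standard pair $(\cF',\cG')$ with $|\cF'|\geqslant|\cF|$ and $|\cG'|\geqslant|\cG|$.
The description above gives (i) and the first assertion of (ii).
Suppose that $|\cG|\leqslant\gauss{n-t}{\ell-t}$.
If $\cG'$ is lexicographic, then it contains $\cL_\ell(|\cG|)$.
Otherwise all members of $\cF'$ contain $E_t$, as do all members of $\cL_\ell(|\cG|)$.
In either case $\cF'\subseteq\cT_k(\cL_\ell(|\cG|))$, which proves (ii).
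Finally, each family of an optimal pair is the largest one allowed by the other, so (iii) follows from Theorem \ref{rigidity}.
\end{proof}

\begin{rem}
Let $n>2k+\sqrt{k}+2$ and $p\in\Omega_1$, and consider an intersecting family in $\Omega_k$ having exactly $N$ members that do not contain $p$.
In $V/p$, the images of the members containing $p$ and the images of the other members form a cross-intersecting pair.
The second family has size at least $N'=\lceil N/q^k\rceil$.
Hence at most $|\cT_{k-1}(\cL_k(N'))|$ members contain $p$, where this number is computed in $V/p$ with $t=1$.
The bound is attained for every $N\leqslant q^k\gauss{n-3}{k-2}$.
Indeed, the lifts of the members of $\cL_k(N')$ then meet a fixed $3$-dimensional subspace in dimension $2$, and so meet each other.
This gives the exact relation between degree and diversity in that range; compare \cite{Frankl2,IK}.
\end{rem}

\begin{rem}
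Outside the range of Theorem \ref{main} we do not have a closed form for the optimal sizes.
Theorem \ref{reduction} still identifies them with the optimal weights of linked pairs, and determines them within a factor $h=\min\{k,\ell\}-t+1$.
More precisely, for nonempty linked $\cA$ and $\cB$ there is $(\alpha,\beta)$ such that
\begin{equation*}
	u(\cA)\leqslant h\,u(P_{\alpha,\beta}),\qquad v(\cB)\leqslant h\,v(Q_{\alpha,\beta}).
\end{equation*}
To see this, observe that the sets $P_{\alpha,\beta}$ are nested when either index is fixed.
Thus any union of them is a union of at most $h$ of them, and the same holds for the $Q_{\alpha,\beta}$.
Some $\lambda\in\cA$ therefore lies in no $P_{\alpha,\beta}$ that violates the first inequality.
The sets $Q_{\alpha,\beta}$ with $\lambda\in P_{\alpha,\beta}$ cover $\cB$, so one of them satisfies the second.
\end{rem}

\section{Shifting}\label{sec: shifting}

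Let $H$ be a hyperplane of $V$, and let $\bm{a}\in V\setminus H$.
For $\bm{w}\in H$, let $\eta_{\bm{w}}$ be the linear map that fixes $H$ pointwise and sends $\bm{a}$ to $\bm{a}+\bm{w}$.
These maps form a group isomorphic to $H$.
Call a subspace \emph{split} if it is contained in $H$ or contains $\bm{a}$.
The orbit of a subspace $x$ contains a unique split subspace $\bar{x}$, namely $x$ itself if $x\subseteq H$, and $\langle\bm{a}\rangle+(x\cap H)$ otherwise.

\begin{lem}\label{levels}
Let $x$ and $y$ be split, and let $c$ be an integer.
Then the set of $\bm{w}\in H$ with $\dim(\eta_{\bm{w}}x\cap y)\geqslant c$ is empty or a subspace of $H$.
\end{lem}

\begin{proof}
If $x\subseteq H$ or $y\subseteq H$, then the intersection does not depend on $\bm{w}$.
Otherwise, put $z=x\cap H$ and $z'=y\cap H$.
The intersection meets $H$ in $z\cap z'$, and it is larger than $z\cap z'$ precisely when the cosets $\bm{a}+\bm{w}+z$ and $\bm{a}+z'$ meet.
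Thus
\begin{equation}\label{dimension}
	\dim(\eta_{\bm{w}}x\cap y)=\begin{cases}\dim(z\cap z')+1&\text{if } \bm{w}\in z+z',\\ \dim(z\cap z')&\text{otherwise},\end{cases}
\end{equation}
and the result follows.
\end{proof}

For a family $\cF$ and a split subspace $x$, let $D_x=\{\bm{w}\in H:\eta_{\bm{w}}x\in\cF\}$.
If $D_x\ne\emptyset$, let $W_x$ be the linear span of the differences of elements of $D_x$.
The \emph{shift} of $\cF$ with respect to $(\bm{a},H)$ is
\begin{equation*}
	\sigma\cF=\{\eta_{\bm{w}}x : x\text{ split},\ D_x\ne\emptyset,\ \bm{w}\in W_x\}.
\end{equation*}
Notice that $\cF$ and $\sigma\cF$ meet the same orbits.
For every subspace $U$ of $H$ and every $x$ with $D_x\ne\emptyset$, we have
\begin{equation}\label{count}
	|D_x\cap U|\leqslant|W_x\cap U|,\quad\text{with strict inequality if } D_x\cap U=\emptyset.
\end{equation}
Indeed, subtracting a fixed element of $D_x\cap U$ maps this set injectively into $W_x\cap U$, and $W_x\cap U$ always contains $0$.
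Both $D_x$ and $W_x$ are unions of cosets of the stabilizer of $x$.
Hence, when $U$ contains this stabilizer, \eqref{count} also compares the corresponding numbers of subspaces.
Taking $U=H$ gives $|\sigma\cF|\geqslant|\cF|$.

\begin{lem}\label{preserve}
If $(\cF,\cG)$ is cross $t$-intersecting, then so is $(\sigma\cF,\sigma\cG)$.
\end{lem}

\begin{proof}
Let $x$ and $y$ be split subspaces whose orbits meet $\cF$ and $\cG$, respectively.
Write $D_y'$ and $W_y'$ for the sets defined by $\cG$.
Let $U$ be the set in Lemma \ref{levels} with $c=t$.
Then $\dim(\eta_{\bm{w}}x\cap\eta_{\bm{w}'}y)\geqslant t$ if and only if $\bm{w}-\bm{w}'\in U$.
In particular, $D_x-D_y'\subseteq U$, so that $U$ is a subspace.
It follows that $U$ contains $D_x-D_x$ and $D_y'-D_y'$, and hence $W_x+W_y'$.
\end{proof}

A family of subsets of $[n]$ is \emph{shifted} if it contains $(A\setminus\{j\})\cup\{i\}$ whenever it contains $A$ and we have $i<j$, $j\in A$ and $i\notin A$.
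The following lemma is due to Frankl \cite{Frankl}.

\begin{lem}\label{walk}
Suppose that two shifted families of sets are cross $t$-intersecting.
Then for every $A$ in the first and $B$ in the second, there is $j$ such that $|A\cap[j]|+|B\cap[j]|\geqslant j+t$.
\end{lem}

\begin{proof}
Take a counterexample with $|A\cap B|$ minimal, and let $j$ be the $t$th smallest element of $A\cap B$.
Since the inequality fails at $j$, some $i<j$ lies outside $A\cup B$.
Replace $j$ by $i$ in $A$.
The left-hand side of the inequality is unchanged at each $h\geqslant j$.
At each $h<j$ it is at most $h+t-1$, because the two sets share at most $t-1$ elements of $[h]$.
This is a counterexample with a smaller intersection, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
Write $A\preceq A'$ if $|A\cap[j]|\geqslant|A'\cap[j]|$ for all $j$.
For $\cF\subseteq\Omega_k$, put
\begin{equation*}
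	\Phi(\cF)=\sum_{A\subseteq[n],\ |A|=k}|\{x\in\cF: J(x)\preceq A\}|,
\end{equation*}
and define $\Phi(\cG)$ similarly.
Call $(\bm{a},H)$ \emph{adapted} if $\bm{a}\in E_i$ and $E_{i-1}\subseteq H$ for some $i$.
In this case every $E_j$ is split.
Since $|J(x)\cap[j]|=\dim(x\cap E_j)$, Lemma \ref{levels} shows that the set
\begin{equation*}
	U(x,A)=\{\bm{w}\in H: J(\eta_{\bm{w}}x)\preceq A\}
\end{equation*}
is empty or a subspace whenever $x$ is split.
By \eqref{count}, an adapted shift does not decrease $\Phi$.

Apply adapted shifts to both families for as long as one of them increases $\Phi(\cF)+\Phi(\cG)$.
This process stops, and we denote the final pair again by $(\cF,\cG)$.
It is cross $t$-intersecting by Lemma \ref{preserve}.

Let $x\in\cF$, and let $(\bm{a},H)$ be adapted.
By the strict inequality in \eqref{count}, the set $D_{\bar{x}}$ meets $U(\bar{x},J(\bar{x}))$.
Thus some $x'\in\cF$ in the orbit of $x$ satisfies $J(x')\preceq J(\bar{x})$.
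The set $U(\bar{x},J(x'))$ is nonempty and so contains $0$, which gives $J(\bar{x})\preceq J(x')$.
Hence $J(\bar{x})$ is the jump set of a member of $\cF$.

Now let $i<j$ with $j\in J(x)$ and $i\notin J(x)$.
Choose vectors $\bm{e}_h\in E_h\setminus E_{h-1}$ such that $\bm{e}_h\in x$ for all $h\in J(x)$.
Take $\bm{a}=\bm{e}_i$, and let $H$ be spanned by $\bm{e}_j-\bm{e}_i$ and the $\bm{e}_h$ with $h\ne i,j$.
This choice is adapted, and $J(\bar{x})=(J(x)\setminus\{j\})\cup\{i\}$.
Therefore the jump sets of the members of $\cF$ form a shifted family, and the same holds for $\cG$.
These two families are cross $t$-intersecting, because $J(x\cap y)\subseteq J(x)\cap J(y)$.
By Lemma \ref{walk}, condition \eqref{link} holds for all $x\in\cF$ and $y\in\cG$.
\end{proof}

\begin{rem}
We can now verify \eqref{formula}.
The jump set of each member of $\cT_k(\cL_\ell(N))$ occurs in the sum, since $J(x\cap y)\subseteq J(x)\cap J(y)$.
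Conversely, the sets $B'\leqslant B$ form a shifted family, and hence so do the sets $A$ in the sum.
By Lemma \ref{walk} and \eqref{link}, every subspace with such a jump set belongs to $\cT_k(\cL_\ell(N))$.
\end{rem}

\section{Proofs of Theorems \ref{weighted} and \ref{first order}}\label{sec: weighted}

In this section we work with an arbitrary system.
We assume that $\delta\geqslant 4$, which follows from the hypotheses of either theorem.
Put $\gamma=\lim_h\gamma_h$, and recall that $\gamma<3.5$ for all $q\geqslant 2$.

\begin{lem}\label{estimates}
For $0\leqslant\alpha\leqslant K$ and $0\leqslant\beta,c\leqslant L$, we have
\begin{align}
	u(P_{\alpha,\beta})&\leqslant 4\,q^{r(\beta-c)-\alpha(\delta+1)}\,u(P_{0,c}),\label{est1}\\
	u(P_{0,c+1}\cap P_{1,L})&\leqslant 8\,q^{r-\delta-1}\,u(P_{0,c})&&\text{if } K\geqslant 1,\ c<L,\label{est2}\\
	v(Q_{\alpha,\beta})&\leqslant 4\,q^{(s+L)\alpha-(\beta-c)Y}\,v(Q_{0,c})&&\text{if } \beta\geqslant c.\label{est3}
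\end{align}
\end{lem}

\begin{proof}
We estimate the two parts of a sequence separately.
Summing geometric series in the differences $\lambda_1-\lambda_0,\dots,\lambda_\alpha-\lambda_{\alpha-1},\beta-\lambda_\alpha$, we get
\begin{equation*}
	\sum_{0\leqslant\lambda_0\leqslant\dots\leqslant\lambda_\alpha\leqslant\beta}\varphi(\lambda_0)\,q^{r\lambda_0+\lambda_1+\dots+\lambda_\alpha}
	\leqslant\gamma_{r-1}\,q^{(r+\alpha)\beta}\prod_{i=r}^{r+\alpha}\frac{1}{1-q^{-i}}\leqslant\gamma\,q^{(r+\alpha)\beta}.
\end{equation*}
Moreover,
\begin{equation*}
	\sum_{c\leqslant\nu_1\leqslant\dots\leqslant\nu_h\leqslant X}q^{\nu_1+\dots+\nu_h}=q^{hc}\gauss{X-c+h}{h}=\gamma_h\,q^{hX}\prod_{i=1}^{h}\bigl(1-q^{c-X-i}\bigr).
\end{equation*}
The last product lies between $31/32$ and $1$, because $X-c\geqslant\delta+1\geqslant 5$.
It follows that
\begin{gather*}
	u(P_{\alpha,\beta})\leqslant\gamma\,\gamma_K\,q^{(r+\alpha)\beta+(K-\alpha)X},\qquad
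	u(P_{0,c})\geqslant\tfrac{31}{32}\,\gamma_K\,q^{rc+KX},\\
	u(P_{0,c+1}\cap P_{1,L})\leqslant\gamma\,q^{r(c+1)}\cdot 2q^{L}\cdot\gamma_K\,q^{(K-1)X},
\end{gather*}
where for the lower bound we keep only the sequences with $\lambda_0=c$.
The same two estimates applied to $Q$ give
\begin{equation*}
	v(Q_{\alpha,\beta})\leqslant\gamma\,\gamma_{L-\beta}\,q^{(s+\beta)\alpha+(L-\beta)Y},\qquad
	v(Q_{0,c})\geqslant\tfrac{31}{32}\,\gamma_{L-c}\,q^{(L-c)Y}.
\end{equation*}
Now divide, using $\frac{32}{31}\gamma<4$ and $X-\beta\geqslant X-L=\delta+1$.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{key}
Suppose that $K=0$, or that there is an integer $\rho\geqslant 1$ with
\begin{equation}\label{slope}
	r\rho\leqslant\delta-3,\qquad \rho Y\geqslant s+L+3.
\end{equation}
Let $(\cA,\cB)$ be a linked pair with $u(\cA)\geqslant u(P_{0,0})$ and $\cB\not\subseteq Q_{0,0}$.
Then there is $c$ with $0\leqslant c<L$ such that
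\begin{equation*}
	u(\cA)<u(P_{0,c+1}),\qquad v(\cB)<v(Q_{0,c+1}).
\end{equation*}
\end{lem}

\begin{proof}
Some $\mu\in\cB$ has $\mu_0\geqslant 1$, and it can only be linked through pairs $(\alpha,\beta)$ with $\alpha\geqslant 1$.
As $\cA$ is nonempty, we have $K\geqslant 1$ and $\cA\subseteq P_{1,L}\subsetneq P_{0,L}$.
Hence there is $c$ with $0\leqslant c<L$ such that
\begin{equation*}
	u(P_{0,c})\leqslant u(\cA)<u(P_{0,c+1}).
\end{equation*}
Consider the set
\begin{equation*}
	P^*=(P_{0,c+1}\cap P_{1,L})\cup\bigcup_{\alpha=1}^{K}P_{\alpha,\min\{L,\,c+\rho\alpha\}}.
\end{equation*}
By \eqref{est1}, \eqref{est2} and \eqref{slope},
\begin{equation*}
	\frac{u(P^*)}{u(P_{0,c})}\leqslant 8q^{r-\delta-1}+4\sum_{\alpha\geqslant 1}q^{\alpha(r\rho-\delta-1)}\leqslant\frac12+\frac{4}{15}<1.
\end{equation*}
Thus we may choose $\lambda\in\cA\setminus P^*$.

Each $\mu\in\cB$ is linked to $\lambda$, so that $\lambda_\alpha\leqslant\beta\leqslant L$ and $\mu_\beta\leqslant\alpha$ for some $(\alpha,\beta)$.
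By the choice of $\lambda$, we have $\beta\geqslant c+2$ if $\alpha=0$, and $\beta\geqslant c+1+\rho\alpha$ if $\alpha\geqslant 1$.
Therefore
\begin{equation*}
	\cB\subseteq Q_{0,c+2}\cup\bigcup_{\alpha=1}^{K}Q_{\alpha,\,c+1+\rho\alpha},
\end{equation*}
where the terms whose second index exceeds $L$ are omitted.
By \eqref{est3} and \eqref{slope},
\begin{equation*}
	\frac{v(\cB)}{v(Q_{0,c+1})}\leqslant 4q^{-Y}+4\sum_{\alpha\geqslant 1}q^{\alpha(s+L-\rho Y)}\leqslant\frac18+\frac47<1.\qedhere
\end{equation*}
\end{proof}

For $L\geqslant 1$, we define the \emph{reduced system} by
\begin{equation*}
	(K',L',r',s')=(K,L-1,r,1),\qquad\varphi'(i)=\varphi(i+1),\qquad\psi'=1.
\end{equation*}
The maps
\begin{equation*}
	\lambda\mapsto(\lambda_0-1,\dots,\lambda_K-1),\qquad \mu\mapsto(\mu_1,\dots,\mu_L)
\end{equation*}
are order-preserving bijections from $P\setminus P_{0,0}$ onto $P'$ and from $Q_{0,0}$ onto $Q'$.
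Each of them multiplies all weights by a constant.
Two sequences in their domains are linked if and only if their images are.

\begin{proof}[Proof of Theorem \ref{weighted}]
We prove the assertion, by induction on $K+L$, for all systems such that $r+K\leqslant k$, $s+L\leqslant\ell$, and
\begin{equation*}
	r=1\ \text{ or }\ (r,K)=(t,k-t),\qquad\quad s=1\ \text{ or }\ (s,L)=(t,\ell-t).
\end{equation*}
This class contains the initial system.
It is closed under reduction, and under the reduction obtained by exchanging the two sides.

We first verify \eqref{slope} when $K\geqslant 1$.
If $r=1$, take $\rho=\delta-3$.
Since $m<(\delta-2)^2$ and $\delta\geqslant 4$, we have
\begin{equation*}
	\rho Y\geqslant(\delta-3)(\delta+2)\geqslant(\delta-2)^2+2\geqslant m+3\geqslant s+L+3.
\end{equation*}
If $r=t\geqslant 2$, take $\rho=1$.
Then $r\leqslant\delta-3$ because $n-k-\ell\geqslant 4$, and $Y=n-\ell\geqslant\ell+3\geqslant s+L+3$.
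Thus Lemma \ref{key} applies, and by symmetry it also applies with the two sides exchanged.

Let $(\cA,\cB)$ be optimal.
As $(P_{0,0},Q_{0,0})$ is linked, we have $u(\cA)\geqslant u(P_{0,0})$ or $v(\cB)\geqslant v(Q_{0,0})$.
By symmetry, assume the former.
Each pair $(P_{0,c+1},Q_{0,c+1})$ is linked, so Lemma \ref{key} and optimality force $\cB\subseteq Q_{0,0}$.
By optimality again, $P_{0,0}\subseteq\cA$.

If $L=0$, then $(\cA,\cB)$ is $(P,\emptyset)$ or $(P_{0,0},Q_{0,0})$.
If $L\geqslant 1$, then the images of $\cA\setminus P_{0,0}$ and $\cB$ form a linked pair in the reduced system.
This pair is optimal, since a better one could be pulled back and joined with $P_{0,0}$.
By induction both images are initial segments, and hence so are $\cA$ and $\cB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first order}]
Consider the systems with $(r,K)=(t,k-t)$ and $s+L\leqslant\ell$.
They satisfy \eqref{slope} with $\rho=1$, and they are closed under reduction.
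We show by induction on $c$ that, for $0\leqslant c\leqslant L$, no linked pair in such a system has
\begin{equation*}
	u(\cA)>u(P_{0,c})\quad\text{and}\quad v(\cB)\geqslant v(Q_{0,c}).
\end{equation*}
By Theorem \ref{reduction}, the case $c=j-t$ of the initial system is the desired result.

Suppose that $(\cA,\cB)$ is such a pair.
If $\cB\not\subseteq Q_{0,0}$, then Lemma \ref{key} gives $c'$ with $u(\cA)<u(P_{0,c'})$ and $v(\cB)<v(Q_{0,c'})$.
The first inequality forces $c'>c$ and the second forces $c'<c$, which is absurd.
Thus $\cB\subseteq Q_{0,0}$.
If $c=0$, then $\cB=Q_{0,0}$ contains $(0,Y,\dots,Y)$, so that $\cA\subseteq P_{0,0}$, a contradiction.
If $c\geqslant 1$, then the images of $\cA\setminus P_{0,0}$ and $\cB$ in the reduced system contradict the assertion for $c-1$.
\end{proof}

\section{Proof of Theorem \ref{rigidity}}\label{sec: rigidity}

We use induction on $n$.
Call two pairs, or two families, \emph{equivalent} if an element of $GL(V)$ maps one to the other.
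Apply Theorem \ref{reduction} to an optimal pair.
By optimality, all the pairs in the resulting sequence have the same sizes, and the last one is standard.
It is therefore enough to show the following: if $(\cF,\cG)$ is optimal and its shift $(\cF',\cG')$ with respect to some $(\bm{a},H)$ is equivalent to a standard pair, then $(\cF,\cG)$ is equivalent to $(\cF',\cG')$.

We shall not need $(\bm{a},H)$ to be adapted, so we may change the flag and assume that $(\cF',\cG')$ is standard.
By symmetry, we may also assume that $\cG'$ is lexicographic and that its members contain $E_t$.
Since $\cF=\cT_k(\cG)$ and $\cF'=\cT_k(\cG')$, it suffices to show that $\cG$ is equivalent to $\cG'$.
This is clear if $|\cG|\leqslant 1$.
Otherwise, let $j$ be the largest integer such that all members of $\cG'$ contain $E_j$.
Then $t\leqslant j<\ell$, and $\cG'$ contains every member of $\Omega_\ell$ that contains $E_{j+1}$.

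\smallskip
\noindent\emph{Case 1: $E_j\subseteq H$.}
As $n\geqslant k+\ell$, every $x\in\Omega_k$ meets some member of $\cG'$ exactly in $x\cap E_{j+1}$.
Thus $\dim(x\cap E_{j+1})\geqslant t$ for all $x\in\cF'$.
The intersection of a subspace with $E_j$ is constant on each orbit of the maps $\eta_{\bm{w}}$.
Hence all members of $\cG$ contain $E_j$, and $\dim(x\cap E_j)\geqslant t-1$ for all $x\in\cF$.

In $V/E_j$, consider the images of the $x\in\cF$ with $\dim(x\cap E_j)=t-1$, and the images of the members of $\cG$.
They form a cross-intersecting pair of families of subspaces of dimensions $k-t+1$ and $\ell-j$.
Conversely, any such pair lifts to a cross $t$-intersecting pair in $V$, in which we include all $x\in\Omega_k$ with $\dim(x\cap E_j)\geqslant t$.
The lifted sizes are strictly increasing functions of the sizes in the quotient, and $(\cF,\cG)$ is contained in the lift of its quotient pair.
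It follows that the quotient pair is optimal.

Since $(n-j)-(k-t+1)-(\ell-j)=\delta>\sqrt{m}+2$, the induction hypothesis applies to the quotient pair with $t=1$.
So the image of $\cG$ is lexicographic for some flag of $V/E_j$, and hence $\cG$ is lexicographic for some flag of $V$.
As $|\cG|=|\cG'|$, the two families are equivalent.

\smallskip
\noindent\emph{Case 2: $E_j\not\subseteq H$.}
Choose $\bm{p}\in E_j\setminus H$, and put $C=E_j\cap H$ and $\cZ=\{y\cap H:y\in\cG'\}$.
Then $\cG'=\{\langle\bm{p}\rangle+z:z\in\cZ\}$.
The family $\cG$ has the same size and meets the same orbits, so that
\begin{equation*}
	\cG=\{\langle\bm{a}+\bm{w}_z\rangle+z:z\in\cZ\}
\end{equation*}
for some $\bm{w}_z\in H$.
We shall find a single $\bm{w}\in H$ with $\bm{w}-\bm{w}_z\in z$ for all $z\in\cZ$.
The linear map that fixes $H$ pointwise and sends $\bm{p}$ to $\bm{a}+\bm{w}$ then carries $\cG'$ to $\cG$.

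Regard $(H/C)^*$ as the space of linear forms on $H$ that vanish on $C$, and write $z^\circ$ for the annihilator of $z$ in this space.
We claim that, for $z_1,z_2,z_3\in\cZ$ and $\xi_i\in z_i^\circ$,
\begin{equation}\label{three}
	\xi_1+\xi_2+\xi_3=0\quad\Longrightarrow\quad\xi_1(\bm{w}_{z_1})+\xi_2(\bm{w}_{z_2})+\xi_3(\bm{w}_{z_3})=0.
\end{equation}
The common kernel of the $\xi_i$ in $H/C$ has dimension at least $n-j-2$.
It contains a subspace $S/C$ of dimension $k-t$ that meets each $z_i/C$ trivially.
Indeed, when we choose a basis of $S/C$ one vector at a time, we must avoid three subspaces of dimension at most
\begin{equation*}
	(\ell-j)+(k-t)-1=n-j-2-\delta,
\end{equation*}
and this is possible since $3q^{-\delta}<1$.

Choose $z'\subseteq S$ with $z'+C=S$ and $\dim(z'\cap C)=t-1$.
Then $\dim z'=k-1$, and $\langle\bm{p}\rangle+z'$ belongs to $\cF'$ because it meets $E_j$ in dimension $t$.
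Hence $\langle\bm{a}+\bm{w}'\rangle+z'\in\cF$ for some $\bm{w}'\in H$.
We have $\dim(z_i\cap z')=t-1$, so \eqref{dimension} and the cross $t$-intersecting property give $\bm{w}_{z_i}-\bm{w}'\in z_i+z'$.
Thus $\xi_i(\bm{w}_{z_i})=\xi_i(\bm{w}')$ for each $i$, and \eqref{three} follows by summing.

Let $\Xi$ be the union of the $z^\circ$ with $z\in\cZ$.
By \eqref{three} with $\xi_3=0$, the rule $\omega(\xi)=\xi(\bm{w}_z)$ for $\xi\in z^\circ$ defines a function $\omega$ on $\Xi$.
This function is homogeneous, and it is additive whenever $\xi$, $\xi'$ and $\xi+\xi'$ all lie in $\Xi$.
Since $\cZ$ contains every $(\ell-1)$-dimensional subspace of $H$ that contains $E_{j+1}\cap H$, the set $\Xi$ contains the hyperplane $\Xi_0=(E_{j+1}\cap H)^\circ$ of $(H/C)^*$.
Therefore $\omega$ is linear on $\Xi_0$.

Extend $\omega|_{\Xi_0}$ linearly to $(H/C)^*$ so that it agrees with $\omega$ at one element of $\Xi\setminus\Xi_0$, if there is such an element.
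By homogeneity and additivity, the extension agrees with $\omega$ on all of $\Xi$.
It is given by evaluation at some $\bm{w}\in H$.
Then $\bm{w}-\bm{w}_z$ is annihilated by $z^\circ$, that is, $\bm{w}-\bm{w}_z\in z$, for every $z\in\cZ$.
This completes the proof.

\section{Proof of Proposition \ref{sharp}}

By symmetry we may assume that $m=\ell$.
Here $\delta=n-k-\ell$, and the hypothesis says that $\delta\geqslant 0$ and $\ell>(\delta+2)^2$.
The families
\begin{align*}
	\cF&=\{x\in\Omega_k:E_{k-2}\subseteq x\subseteq E_{k+\ell-1}\},\\
	\cG&=\{y\in\Omega_\ell:y\cap E_{k-2}\ne0\ \text{ or }\ y\subseteq E_{k+\ell-1}\}
\end{align*}
are cross-intersecting.
Put $b=\ell-\delta-2$, and consider the lexicographic family
\begin{equation*}
	\cF_1=\{x\in\Omega_k:E_{k-2}\subseteq x,\ \dim(x\cap E_{k-2+b})\geqslant k-1\}.
\end{equation*}
Counting in $V/E_{k-2}$, which has dimension $\ell+\delta+2$, we get
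\begin{equation*}
	|\cF_1|\leqslant\gauss{\ell-\delta-2}{1}\gauss{\ell+\delta+1}{1}\leqslant\gauss{\ell-1}{1}\gauss{\ell}{1}\leqslant\gauss{\ell+1}{2}=|\cF|.
\end{equation*}
Hence $\cF_1\subseteq\cL_k(|\cF|)$, and it suffices to show that $|\cT_\ell(\cF_1)|<|\cG|$.

Both $\cT_\ell(\cF_1)$ and $\cG$ contain all $y\in\Omega_\ell$ with $y\cap E_{k-2}\ne 0$.
Any other $y\in\Omega_\ell$ has an $\ell$-dimensional image in $V/E_{k-2}$, and every possible image arises equally often.
Such a $y$ belongs to $\cG$ if and only if its image lies in $E_{k+\ell-1}/E_{k-2}$, which allows $\gauss{\ell+1}{1}$ images.
It belongs to $\cT_\ell(\cF_1)$ if and only if its image contains $E_{k-2+b}/E_{k-2}$, which allows $\gauss{2\delta+4}{\delta+2}$ images.
Finally,
\begin{equation*}
	\gauss{2\delta+4}{\delta+2}<3.5\,q^{(\delta+2)^2}\leqslant 3.5\,q^{\ell-1}\leqslant q^{\ell}+q^{\ell-1}+q^{\ell-2}\leqslant\gauss{\ell+1}{1},
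\end{equation*}
as required.

\begin{thebibliography}{99}

\bibitem{BB}
S. Bezrukov and A. Blokhuis, A Kruskal--Katona type theorem for the linear lattice, European J. Combin. 20 (1999) 123--130.

\bibitem{CLLW}
M. Cao, M. Lu, B. Lv and K. Wang, $r$-cross $t$-intersecting families for vector spaces, J. Combin. Theory Ser. A 193 (2023) 105688.

\bibitem{CP}
A. Chowdhury and B. Patk\'{o}s, Shadows and intersections in vector spaces, J. Combin. Theory Ser. A 117 (2010) 1095--1106.

\bibitem{EKR}
P. Erd\H{o}s, C. Ko and R. Rado, Intersection theorems for systems of finite sets, Quart. J. Math. Oxford Ser. (2) 12 (1961) 313--320.

\bibitem{Frankl}
P. Frankl, The shifting technique in extremal set theory, in: Surveys in Combinatorics 1987, Cambridge University Press, 1987, pp.~81--110.

\bibitem{Frankl2}
P. Frankl, Erd\H{o}s--Ko--Rado theorem with conditions on the maximal degree, J. Combin. Theory Ser. A 46 (1987) 252--263.

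\bibitem{FT}
P. Frankl and N. Tokushige, Extremal Problems for Finite Sets, American Mathematical Society, 2018.

\bibitem{HH}
L. H. Harper and F. Hergert, The isoperimetric problem in finite projective planes, Congr. Numer. 103 (1994) 225--232.

\bibitem{Hilton}
A. J. W. Hilton, The Erd\H{o}s--Ko--Rado theorem with valency conditions, manuscript, 1976.

\bibitem{IK}
F. Ihringer and A. Kupavskii, Structure of $t$-intersecting families of vector spaces, arXiv:2605.02698.

\bibitem{Katona}
G. O. H. Katona, A theorem of finite sets, in: Theory of Graphs (Tihany, 1966), Academic Press, 1968, pp.~187--207.

\bibitem{Kruskal}
J. B. Kruskal, The number of simplices in a complex, in: Mathematical Optimization Techniques, University of California Press, 1963, pp.~251--278.

\bibitem{LLW}
Y. Li, B. Lv and J. Wen, On the Frankl--Tokushige conjecture and almost complete $r$-cross $t$-intersection theorems for vector spaces, arXiv:2609.05848.

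\bibitem{MT}
M. Matsumoto and N. Tokushige, The exact bound in the Erd\H{o}s--Ko--Rado theorem for cross-intersecting families, J. Combin. Theory Ser. A 52 (1989) 90--97.

\bibitem{Pyber}
L. Pyber, A new generalization of the Erd\H{o}s--Ko--Rado theorem, J. Combin. Theory Ser. A 43 (1986) 85--90.

\bibitem{SW}
A. Scott and E. Wilmer, Combinatorics in the exterior algebra and the Bollob\'{a}s two families theorem, J. London Math. Soc. 104 (2021) 1812--1839.

\bibitem{ST}
S. Suda and H. Tanaka, A cross-intersection theorem for vector spaces based on semidefinite programming, Bull. London Math. Soc. 46 (2014) 342--348.

\bibitem{Tokushige}
N. Tokushige, The eigenvalue method for cross $t$-intersecting families, J. Algebraic Combin. 38 (2013) 653--662.

\bibitem{WXZ}
J. Wang, A. Xu and H. Zhang, A Kruskal--Katona-type theorem for graphs: $q$-Kneser graphs, J. Combin. Theory Ser. A 198 (2023) 105766.

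\bibitem{WZ}
J. Wang and H. Zhang, Nontrivial independent sets of bipartite graphs and cross-intersecting families, J. Combin. Theory Ser. A 120 (2013) 129--141.

\bibitem{Woodroofe}
R. Woodroofe, An algebraic groups perspective on Erd\H{o}s--Ko--Rado, Linear Multilinear Algebra 70 (2022) 7825--7833.

\bibitem{ZLW}
Y. Zhu, B. Lv and K. Wang, Extremal cross $t$-intersecting families under $t$-covering number constraints for vector spaces, arXiv:2608.00505.

\end{thebibliography}

\end{document}
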